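\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\me}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\Flip}{\mathrm{Flip}}
\newcommand{\Ann}{\mathrm{Ann}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

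\begin{document}

\title[Phase transitions with variable length]
{Phase transitions for Toom's particle processes\\ with variable length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Toom's flip-annihilation process is non-ergodic precisely on
and below an explicit algebraic curve, whose slope at the origin is
$7-4\sqrt3$. This proves the conjecture of Ramos and Toom that a transition
curve exists. We also study their flip-annihilation-mitosis process, a
one-dimensional system with two states, nearest-neighbour interaction and
positive flip rates. It has at least two invariant measures if mitosis is
slow and annihilation is fast. Contrary to what simulations had suggested,
it is ergodic whenever its length grows exponentially.
\end{abstract}

\maketitle

\section{Introduction}

One-dimensional systems with local interaction and non-degenerate noise tend
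to forget their initial state. For attractive nearest-neighbour spin systems
with positive rates, this is a theorem of Gray \cite{gray}. It fails in
general, but the counterexample of G\'acs \cite{gacs} needs a very large
alphabet and a hierarchy of error-correcting mechanisms. In both results,
the set of sites is fixed. Systems that create or delete sites have been
studied under the names of random substitutions \cite{peyriere,gs}, random
grammars \cite{malyshev} and processes with variable length \cite{toom}.

In 2004, Toom \cite{toom} discovered that the deletion of sites can
stabilise a phase. His \emph{flip-annihilation process} acts on sequences of
pluses and minuses. In each time step, every minus turns into a plus with
probability $\beta$, and then every pair $\oplus\ominus$ is removed with
probability $\alpha$. The process is ergodic for $\beta>\alpha/2$ and
non-ergodic for $\beta<\alpha^2/250$; see \cite{toom,errata}. The best
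sufficient condition for non-ergodicity that we know of is
$\beta<9\alpha^2/1000$, due to Costa and Ramos \cite{cr}. Ramos and Toom
\cite{rt08} conjectured that the two regimes are separated by a curve, which
they called the \emph{true curve}. They also raised the question whether its
slope at the origin is positive, and gave numerical evidence that it is. We
prove that the curve exists and is given by
\begin{equation}\label{eq:curve}
 \alpha=\frac{(3+p)(3-p^2)}{8},\qquad
 \beta_c(\alpha)=\frac{p\,(3-p^2)}{(p+2)(p^2+4p+1)},\qquad 1\le p<\sqrt3 .
\end{equation}
The first formula defines a decreasing bijection from $[1,\sqrt3)$ to
$(0,1]$. The curve starts with slope $7-4\sqrt3\approx0.0718$ and ends at
$\beta_c(1)=1/9$. It belongs to the non-ergodic region, and the transition
is discontinuous (Theorem~\ref{thm:curve}).

The noise in Toom's process acts in one direction only. A model with
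non-degenerate noise is the \emph{flip-annihilation-mitosis process} of
\cite{rt10}. There, every letter changes its sign at rate $\beta$ and is
doubled at rate $\gamma$, while neighbours of opposite sign are removed at
rate $\alpha$. On the basis of simulations and a mean-field approximation,
Ramos and Toom proposed that this process can be non-ergodic, and that it
can grow at the same time. To our knowledge, non-ergodicity has not been
proved for any $\beta>0$. We prove it for $\gamma<2\beta$ and all large
$\alpha$ (Theorem~\ref{thm:two}). On the other hand, exponential growth
implies ergodicity (Theorem~\ref{thm:growth}). In particular, the process is
ergodic for all $\alpha$ if $\gamma>2\beta$. Our results for this second
model leave two borderline cases open; see Remark~\ref{rem:open}.

We proceed as follows. In Toom's process, the runs of pluses remain
independent when we start from the minus configuration. Preservation of a
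renewal structure is familiar from one-dimensional coalescence \cite{fmrt}.
Here, it leads to a monotone recursion that resembles the Derrida--Retaux
model \cite{dr}. Its fixed points solve a quadratic equation with one
unknown constant, which we determine by a double-root argument in the spirit
of the quadratic method \cite{brown}; compare also the parking problem in
\cite{acch}. For the symmetric process, we obtain measures from expected
word counts, as is done for random substitutions in \cite{peyriere,gs}.
Non-ergodicity is proved by using the free energy of a random-field Ising
chain, at a time-dependent temperature, as a Lyapunov function. Ergodicity
follows from a Perron--Frobenius argument, based on an inequality of
Lasota--Yorke type \cite{ly}.

The two processes are defined in Section~\ref{sec:def}. We derive the
renewal recursion in Section~\ref{sec:renewal} and find its transition in
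Section~\ref{sec:curve}. Sections~\ref{sec:two} and~\ref{sec:growth} treat
the symmetric process in the shrinking and in the growing regime. They can
be read directly after Section~\ref{sec:def}.

\section{Processes with variable length}\label{sec:def}

Let $\cA=\{\oplus,\ominus\}$, identified with $\{+1,-1\}$, and let $\cA^*$
be the set of finite words, including the empty one. We write $L(x)=|x|$ for
the length of $x$ and $N_w(x)$ for the number of occurrences of a non-empty
word $w$ in $x$. Let $\cM$ be the compact convex set of shift-invariant
probability measures on $\cA^\Z$. For $\mu\in\cM$, the probability of seeing
$w$ at a given position is denoted by $\mu(w)$. The point masses on the two
constant sequences are $\delta_\oplus$ and $\delta_\ominus$. Operators on
$\cM$ act from the right. We call a process on $\cM$ \emph{ergodic} if all
initial measures converge weakly to one and the same limit.

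\begin{definition}
Let $0<\alpha\le1$ and $0<\beta<1$, and let $x$ have law $\mu\in\cM$. The
measure $\mu\,\Flip$ is the law of $x$ after each minus has independently
been turned into a plus with probability $\beta$. To obtain $\mu\,\Ann$,
delete each occurrence of $\oplus\ominus$ in $x$ independently with
probability $\alpha$, condition on the letter $x_0$ being retained, and
number the remaining letters consecutively, keeping $x_0$ at the origin. The
\emph{flip-annihilation process} is $(\mu P^t)_{t\in\N_0}$, where
$P=\Flip\,\Ann$.
\end{definition}

The event on which we condition has probability
$1-2\alpha\mu(\oplus\ominus)$. This vanishes only if $\alpha=1$ and $\mu$ is
the alternating measure, which is not in the image of $\Flip$. The
conditioning ensures that $\mu\,\Ann\in\cM$ records the frequencies of words
among the remaining letters.

\begin{definition}
Let $\beta>0$ and $\alpha,\gamma\ge0$. The \emph{flip-annihilation-mitosis
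process} on $\cA^*$ is the continuous-time Markov chain $(X_t)$ in which
each letter changes sign at rate $\beta$, each letter is replaced by two
copies of itself at rate $\gamma$, and each pair of adjacent unequal letters
is deleted at rate $\alpha$. We denote its generator by $\cG$ and put
$T_th(x)=\E_x\,h(X_t)$.
\end{definition}

The length $|X_t|$ is dominated by a Yule process. It therefore has moments
of all orders, which justifies our uses of Dynkin's formula. With
$Q=N_\oplus-N_\ominus$ and $W=N_{\oplus\ominus}+N_{\ominus\oplus}$, we have
\begin{equation}\label{eq:QL}
 \cG Q=(\gamma-2\beta)\,Q,\qquad \cG L=\gamma L-2\alpha W .
\end{equation}
We define the process on the infinite line as the limit of long words. The
following class of functions is convenient for this purpose.

\begin{definition}
A function $h\colon\cA^*\to\mathbb R$ is \emph{almost additive} if
\[
 D(h):=\sup_{x,y\in\cA^*}|h(xy)-h(x)-h(y)|<\infty .
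\]
\end{definition}

For example, $D(L)=0$ and $D(N_w)\le|w|$. If $h$ is almost additive and
$\mu\in\cM$, the sequence $\sum_{|v|=n}\mu(v)h(v)$ is additive in $n$ up to
an error of at most $D(h)$. Hence, there is a number $\mu[h]$ with
\begin{equation}\label{eq:mean}
 \Bigl|\,n\,\mu[h]-\sum_{|v|=n}\mu(v)h(v)\Bigr|\le D(h)
 \qquad\text{for all }n\in\N .
\end{equation}
It is linear in $h$, and continuous and affine in $\mu$. It vanishes for
bounded $h$, and we have $\mu[L]=1$ and $\mu[N_w]=\mu(w)$. We put
$\|h\|=\max_{\mu}|\mu[h]|$ and write $h\succeq0$ if $\mu[h]\ge0$ for all
$\mu\in\cM$. If $\mu$ is the periodic measure generated by a non-empty word
$x$, then $|x|\,\mu[h]=\lim_k h(x^k)/k$, which differs from $h(x)$ by at
most $D(h)$. Consequently,
\begin{equation}\label{eq:pointwise}
 |h|\le\|h\|\,L+D(h),\qquad\text{and}\qquad
 h\succeq0\ \Longrightarrow\ h\ge-D(h).
\end{equation}

It will be important that the factor $7$ in the next estimate does not
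depend on $t$.

\begin{lemma}\label{lem:LY}
If $h$ is almost additive, so is $T_th$. With
$C_t=16\alpha t\,\me^{\gamma t}$, we have
\[
 D(T_th)\le 7D(h)+C_t\|h\| .
\]
\end{lemma}

\begin{proof}
We couple the chains started from $xy$, $x$ and $y$ such that they always
have the form $umv$, $um'$ and $m''v$. Initially, $u=x$, $v=y$, and the
words $m,m',m''$ are empty. A transition that involves only letters of $u$,
or only letters of $v$, is performed simultaneously in the two chains that
contain these letters. All other transitions are performed independently.
Among the latter, at most four involve a letter of $u$ or $v$, namely the
annihilations across the right end of $u$ or the left end of $v$. Before
performing one of these, we transfer the last letter of $u$ (if any) to both
$m$ and $m'$, and the first letter of $v$ (if any) to both $m$ and $m''$.
This leaves the three chains unchanged and adds at most $4$ to
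$Y=|m|+|m'|+|m''|$. Apart from such transfers, $Y$ increases only by
mitosis. Thus, $\frac{\mathrm d}{\mathrm dt}\E Y\le\gamma\E Y+16\alpha$, and
$\E Y\le C_t$ at time $t$. By Eq.~\eqref{eq:pointwise},
\[
 |h(umv)-h(um')-h(m''v)|\le4D(h)+|h(m)|+|h(m')|+|h(m'')|
 \le7D(h)+\|h\|\,Y .
\]
Taking expectations gives the claim.
\end{proof}

We can now define the \emph{length factor} and the \emph{frequency measure}
at time $t$ by
\[
 \ell_t(\mu)=\mu[T_tL],\qquad
 \mu P_t(w)=\frac{\mu[T_tN_w]}{\ell_t(\mu)} .
\]
Eq.~\eqref{eq:QL} gives $\me^{-2\alpha t}\le\ell_t(\mu)\le\me^{\gamma t}$.
The functions $N_w-N_{w\oplus}-N_{w\ominus}$ and
$N_w-N_{\oplus w}-N_{\ominus w}$ are bounded, so these frequencies define a
measure $\mu P_t\in\cM$. We call $(\mu P_t)_{t\ge0}$ the
flip-annihilation-mitosis process on the infinite line.

\begin{prop}\label{prop:semigroup}
The measure $\mu P_t$ is continuous in $\mu$ and in $t$. For every almost
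additive $h$,
\begin{equation}\label{eq:duality}
 \mu[T_th]=\ell_t(\mu)\cdot(\mu P_t)[h].
\end{equation}
In particular, $\ell_{t+s}(\mu)=\ell_t(\mu)\,\ell_s(\mu P_t)$ and
$P_{t+s}=P_tP_s$.
\end{prop}

\begin{proof}
Continuity in $\mu$ follows from Lemma~\ref{lem:LY} and
Eq.~\eqref{eq:mean}. Continuity in $t$ holds because $|\cG N_w|$ and
$|\cG L|$ are bounded by constant multiples of $L$. Next, cut a word $x$
into blocks of length $k$ and average over the $k$ possible offsets. This
yields
\[
 \Bigl|h(x)-\frac1k\sum_{|v|=k}h(v)N_v(x)\Bigr|
 \le\frac{D(h)}k\,|x|+C(h,k).
\]
Apply $T_t$, take $\mu[\,\cdot\,]$ and let $k\to\infty$ to obtain
Eq.~\eqref{eq:duality}. The last two identities follow by inserting $T_sL$
and $T_sN_w$ for $h$.
\end{proof}

\section{Renewal structure of the flip-annihilation process}
\label{sec:renewal}

In this section and the next, $0<\alpha\le1$ and $0<\beta<1$. We abbreviate
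\[
 \ba=1-\alpha,\qquad \bb=1-\beta,\qquad
 s=1-\ba\bb=\alpha+\ba\beta=\beta+\alpha\bb .
\]
Suppose $\mu(\ominus)>0$, and condition on $x_0=\ominus$. By recurrence,
there are infinitely many minuses on both sides. We number them by $\Z$,
with number $0$ at the origin. The \emph{gap} $n_i$ is the number of pluses
between the minuses $i-1$ and $i$. The sequence of gaps is stationary, and
Kac's formula gives
\begin{equation}\label{eq:kac}
 \mu(\ominus)\,(1+\E n_1)\le1 .
\end{equation}
For a distribution $\rho$ on $\N_0$ with finite mean $m$, let
$\nu_\rho\in\cM$ be the stationary renewal measure with independent
$\rho$-distributed gaps. It satisfies $\nu_\rho(\ominus)=1/(1+m)$.

\begin{definition}
A measure $\mu\in\cM$ \emph{dominates} $\rho$ if $\mu(\ominus)=0$, or if the
conditional law of $n_1$ given $(n_i)_{i\le0}$ almost surely dominates
$\rho$ in the stochastic order.
\end{definition}

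\begin{lemma}\label{lem:renewal}
Let $\rho$ have finite mean and generating function $G$, with $\rho(0)>0$.
Put
\begin{equation}\label{eq:recursion}
 F=\frac{\bb\,G}{1-\beta zG},\qquad
 G^+=\frac{F-\alpha(F-F(0))}{1-\alpha(F-F(0))/z}.
\end{equation}
Then, $G^+$ is the generating function of a distribution $S\rho$ with finite
mean and $S\rho(0)>0$, and $\nu_\rho P=\nu_{S\rho}$. The map $S$ preserves
the stochastic order. If $\mu$ dominates $\rho$, then $\mu P$ dominates
$S\rho$.
\end{lemma}

\begin{proof}
We treat the two operators separately, and realise each of them by marking
the minuses independently. Under $\Flip$, a minus is lost if it is marked,
which has probability $\beta$. Under $\Ann$, marks have probability
$\alpha$, and minus $i$ is lost if it is marked and $n_i\ge1$. In both
cases, conditioning the new sequence on a minus at the origin amounts to
conditioning the old one on the survival of minus $0$. This event, as well
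as all new gaps to the left of the origin, depends only on the gaps and
marks with index $i\le0$. If $\tau\ge1$ is the index of the next surviving
minus, the new gap to the right of the origin is
\begin{equation}\label{eq:newgap}
 \sum_{i=1}^{\tau}(n_i+1)-1\quad\text{under }\Flip,\qquad
 \sum_{i=1}^{\tau}(n_i-1)+1\quad\text{under }\Ann .
\end{equation}
For independent gaps, it is independent of the past. Summing over $\tau$
gives the two formulas in Eq.~\eqref{eq:recursion}, and Wald's identity
shows that the means stay finite.

For fixed marks, both expressions in Eq.~\eqref{eq:newgap} are
non-decreasing in $(n_i)_{i\ge1}$. This is clear for $\Flip$. For $\Ann$,
let $n_i\le n_i'$ for all $i$, so that $\tau\le\tau'$. The case $\tau=\tau'$
is again clear. If $\tau<\tau'$, then $n_\tau=0$, and the new gap for
$(n_i)$ equals $\sum_{i<\tau}(n_i-1)$. The one for $(n_i')$ is at least
$\sum_{i<\tau'}(n_i'-1)$, a sum of non-negative terms. This proves
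monotonicity, also of $S$.

Finally, let $\mu$ dominate $\rho$. By stationarity and successive quantile
couplings, we can bound $(n_i)_{i\ge1}$ from below by an i.i.d.\ sequence
with law $\rho$ that is independent of $(n_i)_{i\le0}$ and of the marks. The
last assertion then follows from monotonicity, applied first to $\Flip$ and
then to $\Ann$.
\end{proof}

The first relation in Eq.~\eqref{eq:recursion} is equivalent to
$G=F/(\bb+\beta zF)$. Setting $c=\alpha F(0)$ and clearing denominators, we
see that the fixed point equation $G^+=G$ is equivalent to
\begin{equation}\label{eq:quadratic}
 AF^2-BF+\bb cz=0,\qquad
 A=\alpha+\ba\beta z^2,\qquad B=c+sz-\beta cz^2 .
\end{equation}
We call a probability generating function $F$ \emph{admissible} if it has
finite mean and solves Eq.~\eqref{eq:quadratic} with $c=\alpha F(0)>0$.

\begin{prop}\label{prop:dichotomy}
If there is an admissible function, then $\delta_\ominus P^t$ converges to a
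$P$-invariant renewal measure $\nu$ with $\nu(\ominus)\ge1/(2\bb)$.
Otherwise, there is a constant $C$ such that $\mu P^t(\ominus)\le C\bb^{\,t}$
for all $\mu\in\cM$ and $t\in\N_0$.
\end{prop}

\begin{proof}
Let $\rho_0$ be the point mass at $0$ and $\rho_t=S^t\rho_0$, with mean
$m_t$. By Lemma~\ref{lem:renewal}, the sequence $(\rho_t)$ is stochastically
increasing and $\delta_\ominus P^t=\nu_{\rho_t}$. Every $\mu$ dominates
$\rho_0$, so Eq.~\eqref{eq:kac} gives
\begin{equation}\label{eq:upper}
 \mu P^t(\ominus)\le\frac1{1+m_t}.
\end{equation}
Let $F_t$ and $\widetilde m_t$ be the generating function and the mean of a
gap of $\nu_{\rho_t}\Flip$. Wald's identity, applied to
Eq.~\eqref{eq:newgap}, yields
\[
 \widetilde m_t+1=\frac{m_t+1}{\bb},\qquad
 m_{t+1}-1=\frac{\widetilde m_t-1}{1-\alpha(1-F_t(0))}.
\]
If $\widetilde m_t\ge1$ for some $t$, then $m_{t+1}\ge\widetilde m_t$, and
the same holds at all later times. In this case, $1+m_t\ge C^{-1}\bb^{-t}$
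for some $C$ and all $t$. If not, then $m_t<1-2\beta$ for all $t$. The
distributions $\rho_t$ then increase to a limit $\rho_\infty$ with mean
$\lim_tm_t\le1-2\beta$, so that $\rho_\infty(0)\ge2\beta$. Passing to the
limit in Eq.~\eqref{eq:recursion} shows that $S\rho_\infty=\rho_\infty$.
Thus, $\lim_tF_t$ is admissible, and $\nu_{\rho_t}$ converges to the
invariant measure $\nu=\nu_{\rho_\infty}$, which has the stated density.

It remains to exclude the first case when an admissible $F$ exists. The
function $G^+$ built from such an $F$ by Eq.~\eqref{eq:recursion} describes
a fixed point $\rho$ of $S$ with finite mean. By monotonicity, $\rho$
dominates every $\rho_t$, so $(m_t)$ is bounded.
\end{proof}

\section{The critical curve}\label{sec:curve}

We have to decide when an admissible function exists. For $c>0$, the
discriminant of Eq.~\eqref{eq:quadratic} is the quartic polynomial
\begin{equation}\label{eq:disc}
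 \Delta(z)=B^2-4\bb czA
 =\bigl(sz-c(1-\beta z^2)\bigr)^2+4\beta cz(1-z^2).
\end{equation}
For $z\ge1$, we introduce two functions that do not depend on $c$,
\[
 H_\pm(z)=\frac{\sqrt{\bb A(z)}\pm\sqrt{\beta(z^2-1)}}{\sqrt z}.
\]
Since $\bb A=s(1-\beta z^2)+\beta(z^2-1)$, we have
$H_+H_-=s(1-\beta z^2)/z$, and multiplying out gives
\begin{equation}\label{eq:factor}
 \frac{s^2}{z^2}\,\Delta(z)
 =\bigl(s^2-cH_+(z)^2\bigr)\bigl(s^2-cH_-(z)^2\bigr).
\end{equation}
The functions $H_\pm$ are real analytic on $(1,\infty)$, where
$|H_-|<H_+$. Both $H_+$ and $|H_-|$ tend to infinity with $z$. Moreover,
$H_\pm(1)^2=\bb s$ and $H_+'(z)\to+\infty$ as $z\searrow1$. If $\bb c<s$,
then Eq.~\eqref{eq:disc} shows that $\Delta>0$ on $[0,1]$, and both factors
in Eq.~\eqref{eq:factor} are positive at $z=1$.

\begin{lemma}\label{lem:necessary}
If $F$ is admissible, then $H_+$ has a critical point $z_1>1$ with
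$c=s^2/H_+(z_1)^2$.
\end{lemma}

\begin{proof}
We have $c\le\alpha$ and thus $\bb c<s$. Let $z_1>1$ be the first point
where $cH_+^2=s^2$. This is the smallest positive zero of $\Delta$, and the
second factor in Eq.~\eqref{eq:factor} is positive there. The power series
$R=2AF-B$ satisfies $R^2=\Delta$ and $R(0)=c>0$, and its coefficients of
order at least $2$ are non-negative. By Pringsheim's theorem, a power series
with non-negative coefficients is singular at the positive point of its
circle of convergence \cite[Thm.~IV.6]{fs}. Since $\sqrt\Delta$ is analytic
along $[0,z_1)$, the series $R$ therefore converges on this interval. There,
it is positive and convex, and it tends to $0$ at $z_1$. It follows that
$R(z)\le c\,(1-z/z_1)$, so $z_1$ is a multiple zero of $\Delta$. By
Eq.~\eqref{eq:factor}, this means $H_+'(z_1)=0$.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If $H_+$ has a critical point in $(1,\infty)$, there is an admissible
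function.
\end{lemma}

\begin{proof}
Let $z_1$ be the smallest critical point and put $c=s^2/H_+(z_1)^2$. Since
$H_+$ increases on $[1,z_1]$, we have $\bb c<s$. The first factor in
Eq.~\eqref{eq:factor} is positive on $[1,z_1)$, has a multiple zero at $z_1$
and is eventually negative. It therefore has at least three zeros in
$[z_1,\infty)$, counted with multiplicity. The second factor is positive at
$z_1$ and eventually negative, which provides a fourth zero. Hence,
\[
 \Delta(z)=c^2(1-z/z_1)^2(1-\xi z)(1-\zeta z),\qquad
 0<\zeta\le\xi\le1/z_1 .
\]
The Stieltjes transform of the semicircle law gives the expansion
$\sqrt{(1-\xi z)(1-\zeta z)}=1-\sum_{n\ge1}d_nz^n$, where
\[
 d_1=\frac{\xi+\zeta}2,\qquad
 d_n=\frac1\pi\int_\zeta^\xi y^{n-2}\sqrt{(\xi-y)(y-\zeta)}\dd y
 \quad(n\ge2).
\]
In particular, $d_2=(\xi-\zeta)^2/8$, and $0\le d_{n+1}\le\xi d_n$ for all
$n\ge1$. The series
\[
 R(z)=c\,(1-z/z_1)\Bigl(1-\sum_{n\ge1}d_nz^n\Bigr)
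\]
converges for $|z|<z_1$, satisfies $R^2=\Delta$ and is positive on
$[0,z_1)$. For $n\ge2$, its $n$th coefficient is
$c\,(d_{n-1}/z_1-d_n)\ge0$. It follows that
\[
 \frac{B-R}{z}=b_0-\sum_{n\ge1}b_nz^n,\qquad b_n\ge0\quad(n\ge1).
\]
As $B(1)=s+\bb c$ and $R(1)=s-\bb c$, this series has the value $2\bb c>0$
at $z=1$. Expanding a geometric series, we conclude that
\[
 F=\frac{2\bb cz}{B-R}=\frac{B+R}{2A}
\]
has non-negative coefficients, converges in a disc of radius larger than
$1$, and satisfies $F(1)=1$. It solves Eq.~\eqref{eq:quadratic}, and
$F(0)=c/\alpha$.
\end{proof}

\begin{lemma}\label{lem:curve}
The function $H_+$ has a critical point in $(1,\infty)$ if and only if
$\beta\le\beta_c(\alpha)$, with $\beta_c$ as in Eq.~\eqref{eq:curve}.
\end{lemma}

\begin{proof}
Put $w=z^2$, $k=\ba\beta/\alpha$ and $r=\beta/(\alpha\bb)$. Then, $H_+'(z)$
is a positive multiple of
\[
 \sqrt r\,\frac{w+1}{\sqrt{w-1}}-\frac{1-kw}{\sqrt{1+kw}} .
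\]
So, a critical point exists if and only if $k<1$ and $r\le r_*(k)$, where,
with $1/0=\infty$,
\[
 r_*(k)=\max_{1<w<1/k}\varphi_k(w),\qquad
 \varphi_k(w)=\frac{(w-1)(1-kw)^2}{(w+1)^2(1+kw)} .
\]
Clearly, $r_*$ is non-increasing. We compute
\[
 \frac{\varphi_k'(w)}{\varphi_k(w)}
 =\frac{(1+k)\bigl(3-(1-k)w-3kw^2\bigr)}{(w^2-1)(1-k^2w^2)} .
\]
The maximum is thus attained at the unique $w\in(1,3]$ with
$k=(3-w)/(w(3w-1))$. Substituting $w=1+2/p$, with $p\ge1$, gives
\begin{equation}\label{eq:kr}
 k=\frac{p(p-1)}{(p+2)(p+3)},\qquad r_*(k)=\frac{4p}{(p+1)^3(p+3)} .
\end{equation}
On the other hand, the point of the curve \eqref{eq:curve} with parameter
$p$ satisfies
\[
 \ba=\frac{(p-1)(p^2+4p+1)}8,\quad
 \bb=\frac{2(p+1)^3}{(p+2)(p^2+4p+1)},\quad
 \frac\beta\alpha=\frac{8p}{(p+2)(p+3)(p^2+4p+1)} .
\]
Its values of $k$ and $r$ are precisely those in Eq.~\eqref{eq:kr}. Hence,
$r=r_*(k)$ at $\beta=\beta_c(\alpha)$. For fixed $\alpha$, the quantity $r$
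is strictly increasing in $\beta$ and $k$ is non-decreasing, so the claim
follows.
\end{proof}

We have arrived at the phase diagram of Toom's process.

\begin{theorem}\label{thm:curve}
Let $0<\alpha\le1$ and $0<\beta<1$. The flip-annihilation process is ergodic
if and only if $\beta>\beta_c(\alpha)$. More precisely, the following holds.
\begin{enumerate}
\item[(a)] If $\beta\le\beta_c(\alpha)$, then $\delta_\ominus P^t$ converges
to an invariant renewal measure $\nu$ with
$\nu(\ominus)\ge1/(2-2\beta)>1/2$.
\item[(b)] If $\beta>\beta_c(\alpha)$, there is a constant $C$ such that
$\mu P^t(\ominus)\le C(1-\beta)^t$ for all $\mu\in\cM$ and $t\in\N_0$.
\end{enumerate}
Furthermore, $\beta_c(\alpha)/\alpha\to7-4\sqrt3$ as $\alpha\to0$.
\end{theorem}

\begin{proof}
Statements (a) and (b) follow from Proposition~\ref{prop:dichotomy} and the
three preceding lemmas. Since $\delta_\oplus$ is invariant, (a) implies
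non-ergodicity, while (b) implies convergence to $\delta_\oplus$ from every
initial measure. For the slope, let $p\to\sqrt3$ in the above formula for
$\beta/\alpha$.
\end{proof}

\begin{example}
Differentiating Eq.~\eqref{eq:quadratic} at $z=1$ gives the mean of $F$, and
from it
\[
 \nu(\ominus)=\frac12+\frac{\beta}{2\bb(\alpha-c)} .
\]
For $\alpha=1$ and $\beta=1/9$, the only critical point of $H_+$ is
$\sqrt3$, so $c=\sqrt3/2$ by Lemma~\ref{lem:necessary}. When $\beta$ passes
$1/9$, the limiting density of minuses therefore drops from
$(6+\sqrt3)/8\approx0.9665$ to $0$.
\end{example}

\section{Two phases with positive rates}\label{sec:two}

We turn to the flip-annihilation-mitosis process and assume throughout this
section that
\[
 \lambda:=2\beta-\gamma>0 .
\]
By Eq.~\eqref{eq:QL}, the expected excess of minuses decays exactly like
$\me^{-\lambda t}$. The minuses thus keep their majority if the expected
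length decays equally fast. Rapid annihilation removes short runs of pluses,
and we need a function that controls the long ones.

Let $x\in\cA^n$. For $u\in\{0,1\}^n$, put $u_0=u_{n+1}=0$, and let $j(u)$ be
the number of \emph{jumps}, that is, of indices $0\le i\le n$ with
$u_i\ne u_{i+1}$. For $0<\theta<1$, define
\[
 Z_\theta(x)=\sum_{u\in\{0,1\}^n}\theta^{2j(u)}\,\me^{\theta\,u\cdot x},
 \qquad\Phi_\theta=\log Z_\theta ,
\]
where $u\cdot x=\sum_iu_ix_i$. This is the partition function of an Ising
chain in the field $x$. We write $\langle\,\cdot\,\rangle$ for the average
over $u$ with weights proportional to the summands. For the empty word,
$\Phi_\theta=0$. Since $u$ is determined by its set of jumps, we have, for
all $\varepsilon>0$,
\begin{equation}\label{eq:entropy}
 \log\sum_u\varepsilon^{j(u)}\le(n+1)\,\varepsilon .
\end{equation}

\begin{lemma}\label{lem:drift}
There is a constant $C_0$, depending only on $\beta$ and $\gamma$, such that
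\[
 \Bigl(\frac\lambda2\,\theta\,\partial_\theta+\cG\Bigr)\Phi_\theta
 \le-\frac\lambda2\,\Phi_\theta+C_0\,\theta^2L
 \qquad\text{for all }0<\theta<1 .
\]
\end{lemma}

\begin{proof}
Both sides vanish on the empty word, so let $|x|=n\ge1$. We consider the
three types of transitions $x\to x'$, and use Hoeffding's lemma
\cite{hoeffding}: if $Y$ takes values in an interval of length $d$, then
$\log\langle\me^Y\rangle\le\langle Y\rangle+d^2/8$.

First, suppose that the letters at $i$ and $i+1$ annihilate. Extend a
configuration $u'$ for $x'$ to one for $x$ by giving both deleted positions
the value $u'_{i-1}$. This map is injective. It preserves the number of
jumps and, because $x_i+x_{i+1}=0$, also the scalar product. Hence,
$\Phi_\theta(x')\le\Phi_\theta(x)$.

Second, a flip at $i$ gives
\[
 \Phi_\theta(x')-\Phi_\theta(x)
 =\log\langle\me^{-2\theta u_ix_i}\rangle
 \le-2\theta\langle u_ix_i\rangle+\theta^2/2 .
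\]

Third, suppose that $x_i$ is doubled. The configurations $u'$ that agree on
the two copies contribute $Z_\theta(x)\langle\me^{\theta u_ix_i}\rangle$ to
$Z_\theta(x')$. If $u'$ takes different values on the copies, delete the one
whose value equals $u'_{i-1}$. The resulting configuration $u$ satisfies
$u_{i-1}\ne u_i$, $j(u)\le j(u')$ and $u'\cdot x'\le u\cdot x+1$. Each $u$
arises at most twice. Therefore,
\[
 \frac{Z_\theta(x')}{Z_\theta(x)}
 \le\langle\me^{\theta u_ix_i}\rangle
   +2\me^\theta\langle\mathbf 1_{u_{i-1}\ne u_i}\rangle .
\]
The first term is at least $\me^{-\theta}$, and $2\me^2<15$, so
\[
 \Phi_\theta(x')-\Phi_\theta(x)
 \le\theta\langle u_ix_i\rangle+\theta^2/8
   +15\,\langle\mathbf 1_{u_{i-1}\ne u_i}\rangle .
\]

Summing over all transitions and using $\gamma<2\beta$, we obtain
\[
 \cG\Phi_\theta\le-\lambda\theta\langle u\cdot x\rangle
 +15\gamma\langle j\rangle+\beta\theta^2n .
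\]
Also, $\theta\,\partial_\theta\Phi_\theta
=\theta\langle u\cdot x\rangle+2\langle j\rangle$. With
$K=2+30\gamma/\lambda$, this gives
\[
 \Bigl(\frac\lambda2\,\theta\,\partial_\theta+\cG\Bigr)\Phi_\theta
 \le\frac\lambda2\,\langle Kj-\theta\,u\cdot x\rangle+\beta\theta^2n .
\]
By Jensen's inequality and Eq.~\eqref{eq:entropy},
\[
 \langle Kj-\theta\,u\cdot x\rangle
 \le\log\langle\me^{Kj-\theta\,u\cdot x}\rangle
 =\log\sum_u(\me^K\theta^2)^{j(u)}-\Phi_\theta
 \le2n\,\me^K\theta^2-\Phi_\theta .
\]
The claim follows with $C_0=\beta+\lambda\me^K$.
\end{proof}

\begin{prop}\label{prop:length}
For every $0<\eta<1$, there is an $\alpha_0=\alpha_0(\beta,\gamma,\eta)$
such that, for all $\alpha\ge\alpha_0$ and $t\ge0$,
\[
 1\le\me^{\lambda t}\,\ell_t(\delta_\ominus)\le1+\eta,\qquad
 \delta_\ominus P_t(\oplus)\le\eta/2 .
\]
\end{prop}

\begin{proof}
Start the chain from $\ominus^n$ and put
\[
 y(t)=\frac{\me^{\lambda t}}n\,\E|X_t|,\qquad
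 y^*(t)=\max_{r\le t}y(r),\qquad
 \omega(t)=\frac{\me^{\lambda t}}n\,\E W(X_t).
\]
From Eq.~\eqref{eq:QL} and $L+Q=2N_\oplus$, we get
\begin{equation}\label{eq:y}
 y(t)-1=\frac{2\me^{\lambda t}}n\,\E N_\oplus(X_t),\qquad
 y'=2\beta y-2\alpha\omega .
\end{equation}
Fix $t$ and $0<\theta<1$, and let $\theta_r=\theta\,\me^{-\lambda(t-r)/2}$
for $0\le r\le t$. Lemma~\ref{lem:drift} yields
\[
 \frac{\mathrm d}{\mathrm dr}
 \Bigl(\me^{\lambda r/2}\,\E\Phi_{\theta_r}(X_r)\Bigr)
 \le C_0\,\me^{\lambda r/2}\,\theta_r^2\,\E|X_r| .
\]
By Eq.~\eqref{eq:entropy},
$\Phi_{\theta_0}(\ominus^n)\le2n\theta^2\me^{-\lambda t}$. Integrating, we
find
\[
 \frac{\me^{\lambda t}}n\,\E\Phi_\theta(X_t)
 \le2\theta^2+C_0\theta^2\int_0^t\me^{-\lambda(t-r)/2}\,y(r)\dd r
 \le C_1\theta^2y^*(t),
\]
where $C_1=2+2C_0/\lambda$. For a lower bound, keep only the summand of
$Z_\theta$ in which $u$ is the indicator of the pluses. It has at most $W+2$
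jumps, so
\[
 \Phi_\theta\ge\theta N_\oplus-2\log(1/\theta)\,(W+2).
\]
With $C_2=4\theta^{-1}\log(1/\theta)$, these two bounds and
Eq.~\eqref{eq:y} show that
\begin{equation}\label{eq:bootstrap}
 y(t)-1\le2C_1\theta\,y^*(t)+C_2\,\omega(t)+2C_2\,\me^{\lambda t}/n .
\end{equation}

We now choose $\theta=\eta/(12C_1)$ and $\alpha_0=6\beta C_2/\eta$. Given
$T>0$, let $n$ be so large that $2C_2\me^{\lambda T}/n<\eta/3$. We have
$y(0)=1$. Suppose that $y$ reaches $1+\eta$ for the first time at some
$t\le T$. Then, $y^*(t)\le2$ and $y'(t)\ge0$, so Eq.~\eqref{eq:y} gives
$\omega(t)\le2\beta/\alpha$. For $\alpha\ge\alpha_0$, the right-hand side of
Eq.~\eqref{eq:bootstrap} is thus smaller than $\eta$, which is a
contradiction. Hence, $1\le y\le1+\eta$ on $[0,T]$, and
\[
 \frac{\E N_\oplus(X_t)}{\E|X_t|}=\frac{y(t)-1}{2y(t)}\le\frac\eta2 .
\]
Let $n\to\infty$ and recall that $T$ was arbitrary.
\end{proof}

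\begin{theorem}\label{thm:two}
Let $0\le\gamma<2\beta$ and $0<\eta<1$. For all sufficiently large $\alpha$,
the flip-annihilation-mitosis process has invariant measures $\pi_\ominus$
and $\pi_\oplus$ with $\pi_\ominus(\oplus)\le\eta/2$ and
$\pi_\oplus(\ominus)\le\eta/2$. In particular, it is not ergodic.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the set of all $\mu\in\cM$ with
$\mu P_t(\oplus)\le\eta/2$ for every $t\ge0$. It contains $\delta_\ominus$
by Proposition~\ref{prop:length}, and each $P_t$ maps it into itself. It is
compact and convex, because the defining conditions can be written as
$\mu[T_t(2N_\oplus-\eta L)]\le0$. By the Schauder--Tychonoff theorem,
$P_{2^{-k}}$ has a fixed point in $\mathcal K$ for every $k\in\N$. The sets
of these fixed points are compact and decrease with $k$. A measure
$\pi_\ominus$ in their intersection is fixed at all dyadic times, and hence
at all times by Proposition~\ref{prop:semigroup}. Exchanging the two letters
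gives $\pi_\oplus$.
\end{proof}

\section{Growth and ergodicity}\label{sec:growth}

In this last section, $\beta>0$ and $\alpha,\gamma\ge0$ are arbitrary. Put
$\bar\ell_t=\|T_tL\|=\max_\mu\ell_t(\mu)$. By
Proposition~\ref{prop:semigroup}, we have $\|T_th\|\le\bar\ell_t\|h\|$, and
$\bar\ell_t$ is submultiplicative. The \emph{growth rate}
\[
 \Lambda=\lim_{t\to\infty}\frac1t\log\bar\ell_t
\]
therefore exists, and $\bar\ell_t\ge\me^{\Lambda t}$ for all $t$. The
positivity of the flip rate enters through the following estimate.

\begin{lemma}\label{lem:positive}
For every $a\ge0$, there is a $\kappa(a)>0$ with the following property. If
$h\succeq0$ and $D(h)\le a\|h\|$, then $\mu[T_1h]\ge\kappa(a)\|h\|$ for all
$\mu\in\cM$.
\end{lemma}

\begin{proof}
The case $\|h\|=0$ is clear from Eq.~\eqref{eq:duality}, so assume
$\|h\|=1$. Fix an integer $k\ge4a+1$. By Eq.~\eqref{eq:mean}, there is a
word $v$ of length $k$ with $h(v)\ge k-a\ge3a+1$. Any word $x$ contains
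$n\ge N_v(x)/k$ disjoint occurrences of $v$. Cut $x$ at their $2n$ ends, and
apply Eq.~\eqref{eq:pointwise} to the $n+1$ remaining pieces. This gives
\[
 h(x)\ge n\,h(v)-(n+1)a-2na\ge N_v(x)/k-a .
\]
Next, consider $k$ consecutive letters of $x$. With probability at least
\[
 q=\me^{-k\gamma-(k+1)\alpha}\Bigl(\frac{1-\me^{-2\beta}}2\Bigr)^{k},
\]
none of them is doubled or deleted up to time $1$, and they spell $v$ at
that time. Thus, $T_1N_v\ge q\,(L-k)$, and we may take $\kappa(a)=q/k$.
\end{proof}

\begin{theorem}\label{thm:growth}
If $\Lambda>0$, the flip-annihilation-mitosis process is ergodic. There is a
unique invariant measure $\pi$, and $\mu P_t(w)\to\pi(w)$ for every word
$w$, uniformly in $\mu\in\cM$. If $\Lambda<0$, then
$\sup_t\E_x|X_t|<\infty$ for every finite word $x$.
\end{theorem}

\begin{proof}
Suppose first that $\Lambda<0$, and choose $\tau$ with
$\bar\ell_\tau\le1/2$. Eq.~\eqref{eq:pointwise} gives
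$T_\tau L\le L/2+D(T_\tau L)$. Iteration shows that $T_{n\tau}L(x)$ is
bounded in $n$, and intermediate times cost at most a factor
$\me^{\gamma\tau}$.

From now on, let $\Lambda>0$. Given $\tau>0$, we call $n$ a \emph{record}
for $\tau$ if $\bar\ell_{i\tau}\le14^{\,i-n}\bar\ell_{n\tau}$ for all
$0\le i\le n$. In this case, $\bar\ell_{n\tau}\ge14^n$, and iterating
Lemma~\ref{lem:LY} yields, for every almost additive $h$,
\begin{equation}\label{eq:record}
 D(T_{n\tau}h)
 \le7^nD(h)+C_\tau\|h\|\sum_{i<n}7^{\,n-1-i}\,\bar\ell_{i\tau}
 \le\bigl(D(h)+C_\tau\|h\|\bigr)\,\bar\ell_{n\tau}.
\end{equation}
In particular, Lemma~\ref{lem:positive} applies to $T_{n\tau}L$ with
$a=C_\tau$. For every record $n$, we obtain
\begin{equation}\label{eq:harnack}
 \ell_{n\tau+1}(\mu)\ge\kappa(C_\tau)\,\bar\ell_{n\tau}
 \qquad\text{for all }\mu\in\cM .
\end{equation}

Choose $\tau$ with $\me^{\Lambda\tau}>14$. Then,
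$14^{-n}\bar\ell_{n\tau}\to\infty$, so there are infinitely many records. By
Eq.~\eqref{eq:harnack}, there is a $\sigma\ge1$ such that
$\ell_\sigma(\mu)\ge14$ for all $\mu$. Proposition~\ref{prop:semigroup} now
gives $\bar\ell_{t+\sigma}\ge14\,\bar\ell_t$, so \emph{every} $n$ is a
record for $\sigma$. Applying Eq.~\eqref{eq:harnack} to $\sigma$, we find
\[
 \ell_{n\sigma}(\mu)\ge\kappa_0\,\bar\ell_{n\sigma}
 \qquad\text{for all }n\text{ and }\mu,
\]
where $\kappa_0=\me^{-\gamma}\kappa(C_\sigma)$.

Fix a word $w$, and let $m(t)$ and $M(t)$ be the minimum and the maximum of
$\mu P_t(w)$ over $\mu\in\cM$. By the semigroup property, $m$ is
non-decreasing and $M$ is non-increasing. Assume that
$M(t)-m(t)\ge\varepsilon>0$ for all $t$, and consider
\[
 h_n=T_{n\sigma}\bigl(N_w-m(n\sigma)L\bigr).
\]
We have $\mu[h_n]=\ell_{n\sigma}(\mu)\bigl(\mu P_{n\sigma}(w)-m(n\sigma)\bigr)$.
Thus, $h_n\succeq0$ and $\|h_n\|\ge\varepsilon\kappa_0\bar\ell_{n\sigma}$.
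Since $\|N_w-m(n\sigma)L\|\le1$, Eq.~\eqref{eq:record} gives
$D(h_n)\le(|w|+C_\sigma)\bar\ell_{n\sigma}$. Lemma~\ref{lem:positive}
therefore applies with $a=(|w|+C_\sigma)/(\varepsilon\kappa_0)$, which does
not depend on $n$. For all $\mu$, it shows that
\[
 \ell_{n\sigma+1}(\mu)\bigl(\mu P_{n\sigma+1}(w)-m(n\sigma)\bigr)
 =\mu[T_1h_n]\ge\kappa(a)\,\varepsilon\kappa_0\,\bar\ell_{n\sigma}.
\]
As $\ell_{n\sigma+1}(\mu)\le\me^\gamma\bar\ell_{n\sigma}$ and $\sigma\ge1$,
it follows that
\[
 m((n+1)\sigma)-m(n\sigma)\ge\me^{-\gamma}\kappa(a)\,\varepsilon\kappa_0
 \qquad\text{for all }n,
\]
contradicting $m\le1$. Hence, $M(t)-m(t)\to0$ for every $w$. The common
limits define a measure $\pi$. It is invariant by continuity of $P_t$, and
it is the only invariant measure.
\end{proof}

\begin{coro}\label{coro:growth}
Let $\beta>0$ and $\gamma\ge0$.
\begin{enumerate}
\item[(a)] If $\gamma>2\beta$, the process is ergodic for every $\alpha$. If
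$\gamma<2\beta$, it is non-ergodic for all sufficiently large $\alpha$.
\item[(b)] For all parameters and all $\mu\in\cM$, if
$\ell_t(\mu)\to\infty$, then $\mu P_t(\oplus)\to1/2$.
\end{enumerate}
\end{coro}

\begin{proof}
Eqs.~\eqref{eq:QL} and~\eqref{eq:duality} give
\[
 \ell_t(\mu)\,\bigl(2\,\mu P_t(\oplus)-1\bigr)
 =\me^{(\gamma-2\beta)t}\,\bigl(2\,\mu(\oplus)-1\bigr).
\]
Taking $\mu=\delta_\oplus$ shows that $\Lambda\ge\gamma-2\beta$, so (a)
follows from Theorems~\ref{thm:two} and~\ref{thm:growth}. The same identity
proves (b) for $\gamma\le2\beta$. For $\gamma>2\beta$, the unique invariant
measure is symmetric under the exchange of the letters, and thus has
$\pi(\oplus)=1/2$.
\end{proof}

\begin{remark}\label{rem:open}
By Theorem~\ref{thm:growth}, the combination of growth and non-ergodicity
proposed in \cite{rt10} is impossible unless $\Lambda=0$. Indeed, for
$\Lambda<0$, Fatou's lemma shows that the length of a finite word almost
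surely does not tend to infinity. We have not decided ergodicity when
$\Lambda=0$, although Corollary~\ref{coro:growth}(b) excludes a lasting
majority on a growing infinite line there as well. Nor do we know whether
Theorem~\ref{thm:two} extends to $\gamma=2\beta$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{acch}
D.~Aldous, A.~Contat, N.~Curien and O.~H\'enard,
Parking on the infinite binary tree,
\emph{Probab. Theory Relat. Fields} \textbf{187} (2023); arXiv:2205.15932.

\bibitem{brown}
W.~G.~Brown,
On the existence of square roots in certain rings of power series,
\emph{Math. Ann.} \textbf{158} (1965), 82--89.

\bibitem{cr}
L.~T.~Costa and A.~D.~Ramos,
Dynamic aspects of the flip-annihilation process,
\emph{J. Math. Phys.} \textbf{61} (2020).

\bibitem{dr}
B.~Derrida and M.~Retaux,
The depinning transition in presence of disorder: a toy model,
\emph{J. Stat. Phys.} \textbf{156} (2014), 268--290.

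\bibitem{fmrt}
A.~Faggionato, F.~Martinelli, C.~Roberto and C.~Toninelli,
Universality in one-dimensional hierarchical coalescence processes,
\emph{Ann. Probab.} \textbf{40} (2012); arXiv:1007.0109.

\bibitem{fs}
P.~Flajolet and R.~Sedgewick,
\emph{Analytic Combinatorics}, Cambridge University Press, Cambridge (2009).

\bibitem{gacs}
P.~G\'acs,
Reliable cellular automata with self-organization,
\emph{J. Stat. Phys.} \textbf{103} (2001), 45--267.

\bibitem{gs}
P.~Gohlke and T.~Spindeler,
Ergodic frequency measures for random substitutions,
\emph{Studia Math.} \textbf{255} (2020); arXiv:1810.11122.

\bibitem{gray}
L.~F.~Gray,
The positive rates problem for attractive nearest neighbor spin systems
on $\Z$,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{61} (1982), 389--404.

\bibitem{hoeffding}
W.~Hoeffding,
Probability inequalities for sums of bounded random variables,
\emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

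\bibitem{ly}
A.~Lasota and J.~A.~Yorke,
On the existence of invariant measures for piecewise monotonic
transformations,
\emph{Trans. Amer. Math. Soc.} \textbf{186} (1973), 481--488.

\bibitem{malyshev}
V.~A.~Malyshev,
Random grammars,
\emph{Russian Math. Surveys} \textbf{53} (1998), 345--370.

\bibitem{peyriere}
J.~Peyri\`ere,
Substitutions al\'eatoires it\'er\'ees,
\emph{S\'em. Th\'eor. Nombres Bordeaux} (1980--81).

\bibitem{errata}
A.~D.~Ramos and A.~Toom,
An error correction. Letter to the editor,
\emph{J. Stat. Phys.} \textbf{131} (2008).

\bibitem{rt08}
A.~D.~Ramos and A.~Toom,
Chaos and Monte Carlo approximations of the flip-annihilation process,
\emph{J. Stat. Phys.} \textbf{133} (2008), 761--771.

\bibitem{rt10}
A.~D.~Ramos and A.~Toom,
Nonergodicity and growth are compatible for 1D local interaction,
\emph{Braz. J. Probab. Stat.} \textbf{24} (2010), 400--412.

\bibitem{toom}
A.~Toom,
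Non-ergodicity in a 1-D particle process with variable length,
\emph{J. Stat. Phys.} \textbf{115} (2004), 895--924.

\end{thebibliography}

\end{document}
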